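\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Haus}{\mathscr{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Fully nonlinear singularly perturbed models with fractal free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit, as $\e\to0^+$, of the least solutions of
$$
\left[|\nabla u^\e|^p+\mathfrak a|\nabla u^\e|^q\right]F(D^2u^\e)=\tfrac1\e\zeta\left(\tfrac{u^\e}{\e}\right)
$$
with a fixed boundary datum. The limiting free boundary is known to have locally finite $(N-1)$-dimensional measure when $F$ is asymptotically concave. We prove that this hypothesis can be neither removed nor replaced by convexity. For every $N\ge9$ and every $\mathfrak d\in[N-1,N)$ we construct a convex, uniformly elliptic operator with constant coefficients for which the limiting free boundary has infinite perimeter and Hausdorff dimension $\mathfrak d$. The result includes the non-degenerate equation and the fully nonlinear one-phase Bernoulli problem with constant slope.
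\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the interface produced, as $\e\to0^+$, by non-negative solutions of
\begin{equation}\label{Pe}\tag{$P_\e$}
\left\{
\begin{array}{rclcl}
H(|\nabla u^\e|)\,F(D^2u^\e)&=&\e^{-1}\zeta(u^\e/\e)&\text{in}&B_1\subset\R^N,\\
u^\e&=&g&\text{on}&\partial B_1.
\end{array}\right.
\end{equation}
For the doubly degenerate law $H(r)=r^p+\mathfrak ar^q$, Bezerra J\'unior, da Silva and Ricarte \cite{BSR} proved that Perron solutions are uniformly Lipschitz and non-degenerate for every uniformly elliptic $F$. Hence the free boundary $\mathfrak F(u_0):=\partial\{u_0>0\}\cap B_1$ of a limit $u_0$ is locally porous. They obtained the sharp local estimate
\begin{equation}\label{haus}
\Haus^{N-1}(\mathfrak F(u_0)\cap B_r(x_0))\le Cr^{N-1}
\end{equation}
under the additional \emph{asymptotic concavity property}
\begin{equation}\label{ACP}\tag{ACP}
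F(X)\le\tr(\mathfrak AX)+C\quad\text{for all }X\in\mathrm{Sym}(N),\text{ with some }\mathfrak A>0.
\end{equation}
At the end of their Section 5 they ask which structure on $F$ is really needed for \eqref{haus}. The best answer one could hope for is that uniform ellipticity suffices. We show that this is false, even for convex operators and equations that do not depend on $x$.

\subsection{Main assumptions}

\begin{itemize}
\item[(A1)] ({\bf Uniform ellipticity}) $F(0)=0$, and there are $0<\lambda\le\Lambda$ with $\lambda\tr Y\le F(X+Y)-F(X)\le\Lambda\tr Y$ whenever $Y\ge0$.
\item[(A2)] ({\bf Degeneracy law}) $H$ is continuous and non-decreasing on $[0,\infty)$, and positive on $(0,\infty)$.
\item[(A3)] ({\bf Reaction term}) $\zeta$ is positive and uniformly continuous on $(0,1)$, and vanishes elsewhere.
\end{itemize}
Thus $H\equiv1$ and $H(r)=r^p+\mathfrak ar^q$, with a constant $\mathfrak a\ge0$, are allowed. So are smooth bumps $\zeta$, as well as $\zeta=\chi_{(0,1)}$, which is bounded below near $0^+$ as required in \cite[Section 6]{BSR}. We define the slope $\kappa>0$ by
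$$
\mathcal E(\kappa)=\int_0^1\zeta,\qquad\text{where}\quad\mathcal E(r):=\int_0^rsH(s)\,ds.
$$

\subsection{Statement of main results}

\begin{definition}[{\bf Least solution}]\label{defleast}
A function $0\le v\in C(\overline{B_1})$ is a \emph{supersolution} of \eqref{Pe} if $v\ge g$ on $\partial B_1$ and
$$
H(|\nabla\phi(x)|)F(D^2\phi(x))\le\e^{-1}\zeta^*(v(x)/\e)
$$
whenever $\phi\in C^2$ touches $v$ from below at $x\in B_1$. Here $\zeta^*$ is the upper semicontinuous envelope of $\zeta$. We write $u^\e$ for the pointwise infimum of all supersolutions.
\end{definition}

This is the solution selected by Perron's method; see \cite[Section 2]{BSR} and \cite{CIL}. Our proofs use only its definition as an infimum.

\begin{theorem}[{\bf Fractal limiting free boundaries}]\label{main}
Let $N\ge9$ and $\mathfrak d\in[N-1,N)$, and assume (A2)--(A3). There exist a convex operator $F$ satisfying (A1), a Cantor set $K\subset B_{1/2}$ with $0<\Haus^{\mathfrak d}(K)<\infty$, and a Lipschitz function $u_0\ge0$ on $\overline{B_1}$ such that, for $g=u_0|_{\partial B_1}$:
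\begin{enumerate}
\item $u^\e\to u_0$ uniformly in $\overline{B_1}$ as $\e\to0^+$.
\item $\mathfrak F(u_0)$ is the disjoint union of $K$ and a smooth hypersurface $\Gamma$. The function $u_0$ is smooth in $\{u_0>0\}$ up to $\Gamma$, solves $F(D^2u_0)=0$ there, and has $|\nabla u_0|=\kappa$ on $\Gamma$. In particular,
$$\dim_{\Haus}\mathfrak F(u_0)=\mathfrak d.$$
\item For every ball $B\subset B_{1/2}$ centered on $K$ and every $C_1\ge1$,
$$
\Haus^{N-1}(\Gamma\cap B)=\infty\qquad\text{and}\qquad\lim_{\e\to0^+}\Haus^{N-1}(\partial\{u^\e>C_1\e\}\cap B)=\infty.
$$
\end{enumerate}
\end{theorem}

Porosity gives a bound $\dim_{\Haus}\mathfrak F(u_0)\le N-c$, with $c>0$ depending on the data. By Theorem \ref{main}, for $N\ge9$ no bound below $N$ holds independently of the ellipticity constants.

The example also solves the sharp interface problem for the recession operator $F^*(X):=\lim_{r\to\infty}F(rX)/r$:
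\begin{equation}\label{bern}
F^*(D^2v)=0\ \text{ in }\{v>0\},\qquad|\nabla v|=\kappa\ \text{ on }\mathfrak F(v).
\end{equation}
A supersolution of \eqref{bern} is a function $0\le v\in C(\overline{B_1})$ with two properties. First, $F^*(D^2v)\le0$ in $\{v>0\}\cap B_1$ in the viscosity sense. Second, $|\nabla\phi(x)|\le\kappa$ whenever a smooth $\phi$ touches $v$ from below at $x\in\mathfrak F(v)$.

\begin{theorem}[{\bf The Bernoulli problem}]\label{main2}
In Theorem \ref{main}, the operator $F^*$ is convex, uniformly elliptic and positively $1$-homogeneous, and $F^*(X)\ge\tr X$ with equality for $X\ge0$. The function $u_0$ solves \eqref{bern} classically away from $K$. It is the least supersolution of \eqref{bern} that lies above $g$ on $\partial B_1$.
\end{theorem}

\subsection{Motivations and state of the art}

\subsubsection{Measure estimates for one-phase interfaces}
For the Laplacian, \eqref{haus} is due to Alt and Caffarelli \cite{AC} for minimizers and to Caffarelli \cite{C} for least supersolutions. Uniform estimates for the regularized problem begin with \cite{BCN}. Wang \cite{W} extended Caffarelli's existence theory to concave operators. For \eqref{Pe}, the estimate \eqref{haus} under asymptotic concavity was proved by Ricarte and Teixeira \cite{RT} for $H\equiv1$, by Ara\'ujo, Ricarte and Teixeira \cite{ART} for $H(r)=r^p$, and in \cite{BSR} for double degeneracy. In these works \eqref{ACP} provides a linear differential inequality that can be integrated by parts.

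Other parts of the theory are known to need no concavity. Carducci and Velichkov \cite{CV} construct Lipschitz, non-degenerate Perron solutions of the one-phase problem for general operators. Nascimento, Sobral and Teixeira \cite{NST} prove uniform Lipschitz bounds for the two-phase singular perturbation problem. To our knowledge, it was open whether \eqref{haus} also holds for general operators.

\subsubsection{Strategy of the proof}
The set $\{u_0>0\}$ is a thin tube around a saddle-shaped submanifold $\Sigma$ of codimension three, which branches infinitely often and accumulates on $K$. In such a tube the Hessian is dominated by a large negative term on the normal space of $\Sigma$. We arrange that the normal space determines the rescaled local geometry of $\Sigma$. For each point we can then find a linear elliptic operator with constant coefficients that annihilates $u_0$ at that point and is non-positive on $u_0$ throughout the tube. The supremum of these operators is convex. Barriers then show that the least solutions select $u_0$.

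Several devices are borrowed. Fitting an operator to the Hessians of a given function is the method of Nadirashvili and Vl\u adu\c t \cite{NV}. In a similar spirit, Simon \cite{Si} adapts a metric to obtain minimal hypersurfaces with prescribed singular sets. The auxiliary variable in Section \ref{secgauss} is modeled on Smale's solenoid \cite{Sm}. Composition with one-dimensional profiles, used in Section \ref{seclimit}, is standard in the theory initiated in \cite{BCN}.

\section{Background results}

We write $X:Y=\tr(XY)$ and $X(\xi,\xi)=X\xi\cdot\xi$. The orthogonal projection onto a subspace $V$ is $\Pi_V$.

Replacing $u^\e$, $\e$, $H(r)$, $F(X)$ by $u^\e/\kappa$, $\e/\kappa$, $\kappa^2H(\kappa r)$, $F(\kappa X)/\kappa$ preserves \eqref{Pe} and $F^*$. \emph{We therefore assume $\kappa=1$.}

We use two classical facts.
\begin{itemize}
\item Suppose that $\theta^{-\mathfrak d}$ similarities of ratio $\theta$ map a closed ball to disjoint balls inside it. Then their attractor is a Cantor set of positive and finite $\Haus^{\mathfrak d}$ measure \cite{H}.
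\item In an open set, perimeter is lower semicontinuous under $L^1$ convergence, and is at most the $\Haus^{N-1}$ measure of the topological boundary \cite[Chapter 5]{EG}.
\end{itemize}
We also need one half of \cite[Lemma 6]{IS}, whose proof we recall.

\begin{lemma}[{\bf Cutting Lemma}]\label{cut}
Under (A1)--(A2), a viscosity solution of $H(|\nabla v|)F(D^2v)\le0$ satisfies $F(D^2v)\le0$.
\end{lemma}

\begin{proof}
Otherwise a quadratic polynomial $\phi$ with $F(D^2\phi)>0$ touches $v$ strictly from below, say at $0$. Necessarily $\nabla\phi(0)=0$. Let $\xi$ be an eigenvector of $D^2\phi$ with positive eigenvalue. For small $\varsigma>0$, the function $v-\phi-\varsigma|x\cdot\xi|$ has a local minimum at some $x_\varsigma$ near $0$. We may assume $x_\varsigma\cdot\xi\ge0$. Up to a constant, $\phi+\varsigma x\cdot\xi$ then touches $v$ from below at $x_\varsigma$, with positive derivative in the direction $\xi$. This is a contradiction.
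\end{proof}

\section{A self-similar saddle submanifold}

Let $f$ be a smooth $\R^3$-valued map with $Df$ of rank three on $\Sigma=\{f=0\}$, and let $t$ be a smooth function.

\begin{definition}[{\bf Saddle pair}]
Let $x\in\Sigma$, and let $V$ be a hyperplane of $T_x\Sigma$ with $dt|_V=0$. The pair $(f,t)$ is \emph{saddle on $V$} if, for every non-zero $(\nu,\mu)\in\R^3\times[0,\infty)$, the form $D^2(\nu\cdot f+\mu t)(x)$ is positive on some vector of $V$.
\end{definition}

Away from the critical points of $t|_\Sigma$ there is only one such $V$. Changing the defining map $f$, or the extension of $t|_\Sigma$, changes the Hessians on $T_x\Sigma$ only by linear combinations of the $D^2f_i$. Hence the property depends only on $\Sigma$ and $t|_\Sigma$. It is invariant under affine changes of variables. Since $dt|_V=0$, it is also invariant under composing $t$ with a function of positive derivative. Finally, it is an open condition on $V$ and the $2$-jets of $f$ and $t$.

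Write $x=(y,w_1,w_2,w_3)\in\R^{N-6}\times(\R^2)^3$ and $y=(y_1,y')$, so that $y'\in\R^{N-7}$ with $N-7\ge2$. For a function $h(y)$ put
$$
f^h_i=|w_i|^2-h,\qquad t^h=h+|w_1|^2+|w_2|^2+|w_3|^2.
$$
The choice $h=|y|^2$ gives the \emph{conical pair} $(f_*,t_*)$, with $t_*=|x|^2$.

\begin{lemma}[{\bf Axially symmetric models}]\label{model}
Let $h=\bar h(y_1,|y'|^2)>0$ be smooth, with $\partial_2\bar h>0$. Then $(f^h,t^h)$ is saddle on every hyperplane $V\subset T_x\Sigma$ that satisfies $dt^h|_V=0$ and contains the tangent lines to the three circles $|w_i|^2=h(y)$. The last requirement is automatic if $dh\neq0$.
\end{lemma}

\begin{proof}
Since $t^h=4h$ on $\Sigma$, it suffices to consider
$$
\nu\cdot f^h+\mu h=\sum\nu_i|w_i|^2+\Big(\mu-\sum\nu_i\Big)h.
$$
If some $\nu_i>0$, use the tangent to the $i$-th circle. Otherwise $\mu-\sum\nu_i>0$. The space $V$ is the sum of the three tangent lines and a hyperplane $V_0\subset\ker dh$ of $\R^{N-6}$. Both for $y'\ne0$ and for $y'=0$, this hyperplane contains a non-zero vector $\xi=(0,\xi')$ with $\xi'\perp y'$. For this vector, $D^2h(\xi,\xi)=2\partial_2\bar h\,|\xi|^2>0$.
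\end{proof}

Given two functions $\tau_\pm$, we call $\tau\in\{\tau_+,\tau_-\}$ \emph{active} at a point if $\tau=\max\{\tau_+,\tau_-\}$ there.

\begin{proposition}[{\bf Branching}]\label{branch}
There are $\theta\in(0,1)$ and $\theta^{-\mathfrak d}$ maps $T_ix=x_i+\theta x$ such that the balls $T_i(\overline{B_2})$ are disjoint and contained in $B_{1/2}$, and the following holds for their attractor $K$. There are smooth functions $f:B_2\setminus K\to\R^3$ and $t,\tau_\pm:B_2\setminus K\to(0,\infty)$ such that:
\begin{enumerate}
\item $(f,t,\tau_\pm)\circ T_i=\theta\,(f,t,\tau_\pm)$, and $f=f_*/|x|$ for $|x|\ge1/2$.
\item Wherever $f=0$ and $\tau$ is active, the vectors $\nabla f_1,\nabla f_2,\nabla f_3,\nabla\tau$ are independent. If $V$ is their orthogonal complement, then
\begin{equation}\label{S}\tag{S}
\begin{gathered}
D^2(\nu\cdot f+\mu t+\mu'\tau)\text{ is positive on some vector of }V\\
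\text{for every non-zero }(\nu,\mu,\mu')\in\R^3\times[0,\infty)^2.
\end{gathered}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: splitting the vertex of the cone.} Let $n$ be a large integer. Choose a smooth $\psi:\R\to[0,1]$ vanishing exactly at the points $c_j=j/(2n)$, $1\le j\le n$, with $\psi(r)=n^2(r-c_j)^2$ for $|r-c_j|\le1/(5n)$. Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[4,\infty)$. Set
$$
h(y)=\tfrac12\chi(|y|^2)\big(\psi(y_1)+|y'|^2\big)+\big(1-\chi(|y|^2)\big)|y|^2.
$$
For $|y|\ge1$ we have $\frac12(\psi+|y'|^2)\le|y|^2$, and so $\partial_2\bar h\ge\frac12$ everywhere. Thus Lemma \ref{model} applies away from the points $c_je_1$. Let $L$ be the diagonal matrix
$$
Lx=\big(2^{-1/2}ny_1,\,2^{-1/2}y',\,w_1,w_2,w_3\big).
$$
On the disjoint ellipsoids $\{|L(x-c_je_1)|\le1/10\}$, the pair $(f^h,t^h)$ equals $(f_*,t_*)(L(x-c_je_1))$.

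To localize the modification, replace $h$ in the formulas for $f^h$ and $t^h$ by $|y|^2+\chi(|x|^2/25)(h-|y|^2)$. This has an effect only where $|y|\le2$ and $|x|\ge5$. There $\sum f_i\ge21-12>0$, both before and after the replacement. So nothing changes near the zero set, and the new pair is conical outside $B_{10}$. The radii $10$ and $1/10$ do not depend on $n$.

\emph{Step 2: turning the cone.} Let $Q\in SO(N)$ permute the coordinates cyclically, up to signs. Take a smooth path $Q(r)$ in $SO(N)$ equal to $I$ for $r\ge0$ and to $Q$ for $r\le-1$. Consider the pair
$$
\big(f_*(Q(\varsigma\log|x|)x),\,|x|^2\big).
$$
On each dyadic annulus, after rescaling, it is $O(\varsigma)$-close in $C^2$ to a rotated conical pair. So for a small $\varsigma=\varsigma(N)>0$ it is saddle, and $t|_\Sigma$ has no critical points. It is conical outside $B_1$ and equals $(f_*,t_*)(Qx)$ for $|x|\le e^{-1/\varsigma}$.

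\emph{Step 3: iteration.} By homogeneity, both modifications can be performed in any ball around the vertex. Split the vertex, and then turn each of the $n$ new cones in its own affine coordinates. Perform $N$ such rounds. Note that
$$
(QL)^N=\pm lI,\qquad l:=\det L=2^{-(N-6)/2}n>1,
$$
and that $(f_*,t_*)$ is even. We obtain a pair that is conical outside $B_{1/4}$ and equals $l^2(f_*,t_*)(x-x_i)$ on $n^N$ disjoint closed balls $\overline{B_{c_0/l}(x_i)}\subset B_{1/4}$. Here $c_0\in(0,1/4)$ is independent of $n$.

Choose a smooth $\Upsilon$ on $(0,\infty)$ with $\Upsilon'>0$, such that $\Upsilon(r)=\sqrt r/l$ for $r\le c_0^2$ and $\Upsilon(r)=\sqrt r$ for $r\ge1/16$. Replace $(f,t)$ by $(\Upsilon(t)f/t,\Upsilon(t))$. The pair now equals $(f_*/|x|,|x|)$ outside $B_{1/4}$, and a translate of this on each small ball.

Put $\theta=n^{-N/\mathfrak d}$. Since $\mathfrak d<N$, we can fix $n$ so large that $2\theta<c_0/l$. We keep the pair on
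$$
O:=B_2\setminus\bigcup_iT_i(\overline{B_{1/2}})
$$
and extend it to $B_2\setminus K$ by the rule in (1). The definitions agree on the overlapping annuli.

\emph{Step 4: critical points.} In $O$, critical points of $t|_\Sigma$ occur only in the finitely many splitting regions. In the affine coordinates of such a region, $t|_\Sigma$ is a function of $h$ with positive derivative. The set $\mathcal C=\{dh=0,\ h>0\}$ is a compact subset of $\{|y|<2\}$, disjoint from the projections of the ellipsoids. Let $\chi_1(y)$ be a cutoff equal to $1$ near $\mathcal C$, supported in $\{|y|<2\}$ and away from these projections. Define $\varphi=\chi_1(y)y_2$ on these pieces of $\Sigma$, and $\varphi=0$ on the rest of $\Sigma\cap O$. Extend $\varphi$ smoothly to $O$, with compact support in $B_{1/4}\setminus\bigcup_iT_i(\overline{B_2})$, and then by self-similarity. For a new small $\varsigma>0$ set
$$\tau_\pm=t\pm\varsigma\varphi.$$

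On these pieces of $\Sigma$, the functions $\tau_\pm$ depend only on $y$. Where $\chi_1=1$, the function $\tau_\pm$ is active exactly when $\pm y_2\ge0$. Its $y_2$-derivative is then a positive multiple of $y_2$ plus $\pm\varsigma$, and so does not vanish. Elsewhere $|d(t|_\Sigma)|$ is bounded below. This proves the independence in (2) for small $\varsigma$.

Suppose that \eqref{S} fails along a sequence $\varsigma\to0$. By self-similarity and compactness, we may assume that the points, the spaces $V$ and the normalized multipliers converge. The limiting space satisfies $dt|_V=0$. It contains the three tangent lines if the limit point is critical for $t|_\Sigma$. On this space $D^2(\nu\cdot f+(\mu+\mu')t)\le0$, contrary to Steps 1 and 2.
\end{proof}

\section{Embedding by the Gauss map}\label{secgauss}

We now perturb $f$ so that the normal space determines the rescaled geometry. An auxiliary variable $s$ records the cell in which a point lies.

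Choose affine contractions $S_i$ mapping $[0,1]$ onto disjoint non-degenerate subintervals of $(1/4,3/4)$. Let $\mathcal Y$ be the quotient of $O\times(0,1)$ by
$$
(T_ix,s)\sim(x,S_is),\qquad1/2<|x|<2.
$$
This gluing is a diffeomorphism between disjoint open sets, and its graph is closed in $(O\times(0,1))^2$. Hence $\mathcal Y$ is a smooth Hausdorff manifold of dimension $N+1$. We embed it in a Euclidean space and write $d$ for the Euclidean distance. Define $\pi:B_2\setminus K\to\mathcal Y$ by
$$
\pi(T_{i_1}\cdots T_{i_j}x)=[x,S_{i_j}\cdots S_{i_1}(1/2)],\qquad x\in O,\quad j\ge0.
$$
It maps $\overline{B_{3/2}}\setminus K$ into the compact image $\mathcal Y_0$ of $\big(\overline{B_{3/2}}\setminus\bigcup_iT_i(B_1)\big)\times[1/4,3/4]$.

A smooth function $\varphi(x,s)$ has \emph{degree $j$} if $\varphi(T_ix,s)=\theta^j\varphi(x,S_is)$. Equivalently, $\varphi=t^j\varphi_0$ for a function $\varphi_0$ on $\mathcal Y$. It induces the function $t^j\,\varphi_0\circ\pi$ on $B_2\setminus K$, which we denote by the same letter. Differentiation in $x$ commutes with this correspondence and lowers the degree by one. The symbols $D$ and $\nabla$ always refer to $x$. The functions $f,t,\tau_\pm$ have degree one.

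For a polynomial map $P:\mathcal Y\to\R^3$ of degree at most three, set
$$
f_P=f+tP,\qquad G=Df_P,\qquad\widehat\Sigma=\{f_P=0\}\subset\mathcal Y,\qquad\widehat\Sigma_0=\widehat\Sigma\cap\mathcal Y_0.
$$
For small $P$, Proposition \ref{branch}(2) holds for $f_P$ on $\widehat\Sigma_0$, by compactness. In particular, $\widehat\Sigma$ is a manifold of dimension $N-2$ near $\widehat\Sigma_0$.

\begin{proposition}[{\bf General position}]\label{gauss}
There are arbitrarily small $P$ for which the following holds with some $c>0$. Let $\sigma\in\widehat\Sigma_0$, let $\tau$ be active at $\sigma$, and let $V=\ker G(\sigma)\cap\nabla\tau(\sigma)^\perp$. Then
\begin{equation}\label{label}
|G(\sigma')\Pi_V|\ge c\,d(\sigma,\sigma'),\qquad|dG_\sigma(v)\Pi_V|\ge c|v|
\end{equation}
for all $\sigma'\in\widehat\Sigma_0$ and $v\in T_\sigma\widehat\Sigma$.
\end{proposition}

\begin{proof}
Fix $\tau\in\{\tau_+,\tau_-\}$, and work on the open set of $(P,\sigma)$ where $\dim V=N-4$. Consider the two systems
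\begin{align*}
&f_P(\sigma)=0,\quad f_P(\sigma')=0,\quad G(\sigma')|_V=0&&(\sigma'\in\mathcal Y,\ \sigma'\ne\sigma),\\
&f_P(\sigma)=0,\quad d(f_P/t)_\sigma(v)=0,\quad dG_\sigma(v)|_V=0&&(v\in T_\sigma\mathcal Y,\ |v|=1).
\end{align*}
Each consists of $6+3(N-4)=3N-6$ equations. Cubic polynomials realize arbitrary $1$-jets at two distinct points, and arbitrary $2$-jets at one point. Moreover, $V$ depends only on the $1$-jet of $P$ at $\sigma$. Hence each group of equations can be varied freely through $P$ without affecting the preceding groups, and both systems have full rank.

The solution sets are therefore manifolds. Their dimensions exceed that of the space of polynomials by $(2N+2)-(3N-6)$ and $(2N+1)-(3N-6)$, respectively. Both numbers are negative, because $N\ge9$. So for almost every $P$ neither system has a solution.

Fix a small such $P$. By compactness, the second system gives the second inequality in \eqref{label}. Taylor's formula then gives the first inequality for $\sigma'$ near $\sigma$. For the remaining $\sigma'$ it follows from the first system and compactness.
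\end{proof}

Fix such a $P$. From now on $\Sigma$ denotes the zero set of $f_P$ in $B_2\setminus K$. The function $t$ is comparable to $\dist(\cdot,K)$. Near each point of $\Sigma\cap\overline{B_{3/2}}$, the set $\Sigma$ is, up to a similarity, a member of a compact family of smooth submanifolds. Hence, for a small $c>0$, the normal discs of radius $c\,t(x)$ at the points $x\in\Sigma\cap B_{3/2}$ form a tubular neighborhood. Let $\mathfrak p$ be the nearest point projection onto $\Sigma$. In this neighborhood we redefine
$$
f:=\big((GG^T)^{-1/2}G\big)(\mathfrak p(x))\,(x-\mathfrak p(x)),\qquad t:=t\circ\mathfrak p,\qquad\tau_\pm:=\tau_\pm\circ\mathfrak p,
$$
and we put $G:=Df$ for the new $f$. The same construction for each fixed $s$ shows that $f,t,\tau_\pm$ are smooth functions of degree one near $\widehat\Sigma_0$. Properties \eqref{S} and \eqref{label} are preserved. In addition,
\begin{equation}\label{normal}
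GG^T=I\ \text{ on }\widehat\Sigma,\qquad|\mathbf n|=1,\qquad\mathbf n\cdot\nabla t=\mathbf n\cdot\nabla\tau_\pm=0,
\end{equation}
where $\mathbf n:=\nabla|f|$ off $\Sigma$.

\section{Construction of the operator}

We will choose $R\ge2$ large and then $\delta>0$ small. Put
$$
z=\frac f{\delta t},\qquad m=\sqrt{1+\delta^2R^2|\nabla t|^2},\qquad\mathcal T=\{|z|<R+1\}\cap B_{5/4},
$$
and define
\begin{equation}\label{defu}
u=\frac{\delta t}{2Rm}\left(1-e^{|z|^2-R^2}\right)\quad\text{in }\mathcal T.
\end{equation}
Let $u_0=u^+$ in $\mathcal T$ and $u_0=0$ elsewhere. Since $t\to0$ at $K$, the function $u_0$ is continuous on $\overline{B_1}$. Every cell meets $\Sigma$, so
$$
\mathfrak F(u_0)=K\cup\Gamma,\qquad\Gamma:=\{|z|=R\}\cap B_1.
$$

To a point $x\in\mathcal T$ we attach the coordinates $\sigma=\pi(\mathfrak p(x))\in\widehat\Sigma_0$ and $z\in\R^3$. The value at $x$ of a function of degree zero is a smooth function of $(\sigma,\delta z)$. Write
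$$
\widetilde G=\delta t\,Dz=G-\delta z\otimes\nabla t,\qquad W(z)=I+2z\otimes z,\qquad A=tD^2f,\qquad E=\tfrac12e^{R^2}.
$$
For any smooth $U$ on $\R^3$,
$$
D^2\big(\delta t\,U(z)\big)=\frac1{\delta t}\widetilde G^T\,D^2U\,\widetilde G+\nabla U\cdot D^2f+\delta(U-z\cdot\nabla U)D^2t.
$$
We apply this to $U=e^{R^2}-e^{|z|^2}$ and use $m=1+O(\delta^2)$. The matrix $\mathcal M:=Rm\delta t\,e^{R^2-|z|^2}D^2u$, a positive multiple of $D^2u$, then takes the form
\begin{equation}\label{hess}
\mathcal M(\sigma,z)=-\widetilde G^TW(z)\widetilde G-\delta\,z\cdot A+\delta^2\Big(Ee^{-|z|^2}+|z|^2-\tfrac12\Big)tD^2t+\delta^3\mathcal R.
\end{equation}
Here $\mathcal R$ collects the terms with derivatives of $m$, and is smooth in $(\sigma,z,\delta)$ up to $\delta=0$. In particular, $\tr\mathcal M=-3-2|z|^2+O(\delta)$, and so
\begin{equation}\label{lap}
\Delta u<0\quad\text{in }\mathcal T.
\end{equation}

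\begin{proposition}[{\bf Supporting linear operators}]\label{key}
If $R$ is large, there are $c,C>0$ such that the following holds for all small $\delta$. For each $x\in\mathcal T$ and each $\tau$ active at $x$, there is a matrix $a$ with $\delta^2I\le a\le CI$ such that:
\begin{enumerate}
\item $a:D^2u(x')\le0$ for all $x'\in\mathcal T$, with equality for $x'=x$.
\item At the point $x$, for $i=1,2,3$,
$$
t\,a:D^2\tau\ge c,\qquad a(\nabla\tau,\nabla\tau)\le C\delta^2,\qquad t^2\big(a(\nabla z_i,\nabla z_i)+|a:D^2z_i|\big)\le C.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\sigma,z)$ be the coordinates of $x$, let $V$ be as in \eqref{label}, and put $G_0=G(\sigma)$. All estimates below are uniform in $x$. In Steps 1--3 the constants are also independent of $R$.

\emph{Step 1: the tangential part.} There is a matrix $\alpha$ with $c\Pi_V\le\alpha\le C\Pi_V$ such that, at $\sigma$,
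\begin{equation}\label{alpha}
\alpha:A=0,\qquad\alpha:tD^2t=1,\qquad\alpha:tD^2\tau\ge c.
\end{equation}
Indeed, as $\alpha$ ranges over the positive definite forms on $V$, the triples $(\alpha:A,\ \alpha:tD^2t,\ \alpha:tD^2\tau)$ fill a convex cone. This cone meets $\{0\}\times(0,\infty)^2$, since a separating functional would contradict \eqref{S}.

By \eqref{S}, the three components of $A$ are also linearly independent on $V$. So there is a linear map $\xi\mapsto\alpha_\xi$, from $\R^3$ to symmetric matrices supported on $V$, with $\alpha_\xi:A=-\xi$. Locally this map can be chosen continuously in $\sigma$, and it corrects a solution of \eqref{alpha} at one point to solutions at nearby points. Compactness gives uniform bounds for $\alpha$ and for this map.

\emph{Step 2: the ansatz.} Fix a unit vector $\mathsf e\perp z$ in $\R^3$. Work in one of finitely many charts of $\widehat\Sigma$, and put $Y(v)=dG_\sigma(v)\Pi_V$ for $v\in\R^{N-2}$. For parameters $v_0\in\R^{N-2}$, $\beta\ge0$ and $\xi\in\R^3$, set
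$$
J=I+\delta G_0^TY(v_0),\qquad b=\tfrac14I+\beta\,\mathsf e\otimes\mathsf e,
$$
\begin{equation}\label{defa}
a=J(\alpha+\delta\alpha_\xi)J^T+\delta^2\big(I+E\,G_0^TbG_0\big).
\end{equation}
For bounded parameters and small $\delta$ we have $\delta^2I\le a\le CI$. Consider
$$
\Phi_\delta(v,z')=\delta^{-2}\,a:\mathcal M(\sigma+\delta v,z').
$$
We use $G_0\Pi_V=0$, $G_0G_0^T=I$ and \eqref{alpha}. At the point $(\sigma+\delta v,z')$ they give
$$
\widetilde GJ\Pi_V=\delta\,\Xi+O(\delta^2),\qquad a:A=\delta\big(\mathcal L_2(v,z',v_0)-\xi\big)+O(\delta^2),
$$
where $\Xi=Y(v+v_0)+\mathcal L_1z'$, and $\mathcal L_1,\mathcal L_2$ are linear maps of norm at most $C$. By \eqref{hess}, $\Phi_\delta$ extends smoothly to $\delta=0$, with
$$
\Phi_0(v,z')=\mathcal P(v,z',v_0)+\xi\cdot z'+E\big[e^{-|z'|^2}-\tr b-2b(z',z')\big],
$$
$$
\mathcal P=-\tr\big(W(z')\,\Xi\alpha\Xi^T\big)-z'\cdot\mathcal L_2(v,z',v_0)-\tr W(z')+|z'|^2-\tfrac12.
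$$
The polynomial $\mathcal P$ has degree at most four, and its coefficients are bounded independently of $R$. It is quadratic in $(v,v_0)$. By \eqref{label} and $W\ge I$,
\begin{equation}\label{conc}
D_v^2\mathcal P=D_vD_{v_0}\mathcal P\le-cI.
\end{equation}

\emph{Step 3: choice of the parameters for $\delta=0$.} We impose
\begin{equation}\label{jet}
\nabla_v\Phi_\delta=0,\qquad\Phi_\delta-z\cdot\nabla_{z'}\Phi_\delta=0,\qquad\nabla_{z'}\Phi_\delta=0\qquad\text{at }(0,z).
\end{equation}
For $\delta=0$ this system is triangular in $(v_0,\beta,\xi)$. Its diagonal blocks are $D_vD_{v_0}\mathcal P$, $-E$ and $I$, all invertible. The first equation determines $v_0$, with $|v_0|\le R^C$. The second reads
$$
\beta=(1+2|z|^2)e^{-|z|^2}-\tfrac34+\tfrac12|z|^2+E^{-1}\big(\mathcal P-z\cdot\nabla_{z'}\mathcal P\big)(0,z,v_0).
$$
For $r\ge0$ we have $(1+2r)e^{-r}\ge(1+r)e^{-r}\ge1-r/2$. Therefore $\beta\ge\frac14-R^C/E\ge\frac18$ for large $R$. The third equation determines $\xi$.

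The Hessian of $e^{-|z'|^2}$ is at most $4e^{-3/2}I\le\frac9{10}I$, while $4b\ge I$. Hence, for $|z'|\le R+1$,
$$
D^2_{z'}\Phi_0(0,z')\le\big(R^C-E/10\big)I,\qquad|\nabla_v\Phi_0(0,z')|\le R^C|z'-z|.
$$
Recall that $E=\frac12e^{R^2}$. Using \eqref{conc} and \eqref{jet}, we can fix $R$ so large that
\begin{equation}\label{max}
\begin{aligned}
\Phi_0(v,z')&\le-\tfrac E{40}|z'-z|^2+R^C|z'-z||v|-c|v|^2\\
&\le-\tfrac c2\big(|v|^2+|z'-z|^2\big)
\end{aligned}
\end{equation}
for all $v$ and all $|z'|\le R+1$. From now on constants may depend on $R$.

\emph{Step 4: nearby points.} By the implicit function theorem, \eqref{jet} can be solved for small $\delta>0$ by changing $(v_0,\beta,\xi)$ by $O(\delta)$. This defines $a$, and $a:D^2u(x)=0$.

Fix any $L_0>0$. On $\{|v|\le L_0,\ |z'|\le R+1\}$, the resulting $\Phi_\delta$ differs from the function in \eqref{max} by $O(\delta)$ in $C^2$. Both functions vanish at $(0,z)$ together with their gradients. Hence $\Phi_\delta\le0$ on this set when $\delta$ is small, depending on $L_0$.

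\emph{Step 5: distant points.} Let $(\sigma',z')$ be the coordinates of $x'\in\mathcal T$, and put $d=d(\sigma,\sigma')$. At $x'$, by \eqref{defa}, \eqref{label} and \eqref{alpha},
$$
a:\widetilde G^TW\widetilde G\ge c|\widetilde GJ\Pi_V|^2\ge cd^2-C\delta^2,\qquad|a:A|\le C(d+\delta).
$$
Thus $a:\mathcal M(\sigma',z')\le-cd^2+C\delta d+C\delta^2$. This is negative for $d\ge C'\delta$, with $C'$ independent of $\delta$. Step 4, with $L_0$ large, covers the points with $d\le C'\delta$. This proves (1).

\emph{Step 6: the estimates at $x$.} The first bound in (2) follows from $a=\alpha+O(\delta)$. At $x$ we have $\Pi_VJ^T\nabla\tau=O(\delta)$ and $\widetilde GJ\Pi_V=O(\delta)$. These give the bounds on $a(\nabla\tau,\nabla\tau)$ and $a(\nabla z_i,\nabla z_i)$. Finally, differentiating $f_i=\delta tz_i$ twice gives
$$
t^2a:D^2z_i=\delta^{-1}a:A_i-2t\,a\nabla t\cdot\nabla z_i-z_i\,a:tD^2t,
$$
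and each term on the right is bounded.
\end{proof}

Let $\mathcal A$ be the set of all matrices given by Proposition \ref{key}. With the constant $C$ of that proposition, define
$$
F_0(X)=\frac1{2C}\sup_{a\in\mathcal A}a:X.
$$
This operator is convex, positively $1$-homogeneous and uniformly elliptic. Moreover,
\begin{equation}\label{F0}
F_0(D^2u)=0\ \text{ in }\mathcal T,\qquad F_0(X)\le\tfrac12\tr X\ \text{ for }X\ge0.
\end{equation}

\section{Building barriers}

For $k,\gamma\ge0$ and $\tau\in\{\tau_+,\tau_-\}$, put $\Theta_\tau=\tau^{-\gamma}e^{k|z|^2}$. Write $r=|z|$ and $\varrho=e^{r^2-R^2}$. Since $\delta t\nabla r=\mathbf n-\delta r\nabla t$, differentiating \eqref{defu} gives
\begin{equation}\label{grad}
\nabla u-u\nabla\log\Theta_\tau=-\frac{q_k(r)}m(\mathbf n-\delta r\nabla t)+u\nabla\log\frac{\tau^\gamma t}m,
\end{equation}
where $q_k(r)=\frac rR\big(\varrho+k(1-\varrho)\big)$.

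First take $k=\gamma=0$. By \eqref{normal}, $|\nabla u|=1$ for $r=R$, and $|\nabla u|\le\varrho+C\delta(1-\varrho)\le1$ for $r\le R$. Thus
\begin{equation}\label{slope}
u_0\text{ is $1$-Lipschitz on }\overline{B_1},\qquad|\nabla u|=1\text{ on }\{|z|=R\}.
\end{equation}

From now on we take $\gamma=\delta^{-3/2}$. We fix $k=k(R)$ so large that
$$
q_k(r)=\frac rR+\frac rR(k-1)(1-\varrho)\ge1+(R-r)\qquad\text{for }R/2\le r\le R.
$$

\begin{proposition}[{\bf Lower barriers}]\label{lower}
Let $\delta$ be small. At each point of $\{u>0\}$ where $\tau$ is active:
\begin{enumerate}
\item $F_0\big(D^2(u-\eta\Theta_\tau)\big)>0$ for every $\eta>0$;
\item $|\nabla u-u\nabla\log\Theta_\tau|>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be the matrix attached to the point and to $\tau$. Since $\tau$ is comparable to $t$, Proposition \ref{key}(2) gives
$$
t^2\,\frac{a:D^2\Theta_\tau}{\Theta_\tau}\le-c\gamma+C\gamma^2\delta^2+C=-c\delta^{-3/2}+C\delta^{-1}+C<0.
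$$
As $a:D^2u=0$ at this point, (1) follows.

For $r\le R/2$ we have $u\ge c\delta t$ and $|\nabla\tau|\ge c$. So the vector \eqref{grad} has length at least $c\gamma\delta-C>1$.

For $R/2\le r<R$, we take the component of \eqref{grad} along the unit vector $-(\mathbf n-\delta R\nabla t)/m$. By \eqref{normal} and $u\le C\delta t(R-r)$, this component is at least
$$
q_k(r)\big(1-C\delta^2(R-r)\big)-C(\gamma\delta^2+\delta)(R-r)\ge1+(1-C\delta^{1/2})(R-r)>1.\qedhere
$$
\end{proof}

We now fix $\delta$, small enough that also $|u|\le1/4$ in $\mathcal T$.

\begin{proposition}[{\bf Upper barriers}]\label{upper}
For every $\ell>1$ there is an $\ell$-Lipschitz function $w\ge0$ on $\overline{B_1}$, as uniformly close to $u_0$ as we wish, such that:
\begin{enumerate}
\item $w$ is smooth in $\{w>0\}$, and there $F_0(D^2w)\le0$ and $\Delta w\le0$;
\item $w>u_0$ on the compact set $\partial B_1\cap\{|z|\le R\}$;
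\item $\{w>0\}\cap B_{1/2}=\{u_0>0\}\cap B_{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $0\le\chi\in C_c^\infty(\mathcal T\setminus\overline{B_{1/2}})$, positive on $\partial B_1\cap\{|z|=R\}$ and supported where $|\nabla u|\ge1/2$. After multiplying $\chi$ by a small constant, we have $a:D^2\chi\le2a(\nabla u,\nabla u)$ in $\mathcal T$ for all $a\in\mathcal A\cup\{I\}$. For these $a$, the function $u_\eta=u+\eta(u-u^2+\chi)$ satisfies
$$
a:D^2u_\eta=\big(1+\eta(1-2u)\big)\,a:D^2u+\eta\big(a:D^2\chi-2a(\nabla u,\nabla u)\big)\le0.
$$
Let $w=u_\eta^+$, extended by zero, with $\eta>0$ small. A point of $\{w>0\}$ with $u\le0$ lies in the support of $\chi$ and satisfies $u\ge-C\eta$. So \eqref{slope} shows that $w$ is $(1+C\eta)$-Lipschitz. The other properties follow directly from the formula for $u_\eta$.
\end{proof}

\section{Limiting scenario as $\e\to0^+$}\label{seclimit}

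The operator in Theorem \ref{main} will be
\begin{equation}\label{defF}
F(X)=\max\{F_0(X),\ \omega(\tr X)\},
\end{equation}
where $\omega$ is convex, $\omega(0)=0$, $\frac12\le\omega'\le1$ and $\omega'(+\infty)=1$. Every such $F$ is convex and satisfies (A1). By \eqref{lap} and \eqref{F0}, $F(D^2u)=0$ in $\mathcal T$.

\begin{lemma}[{\bf Bound from above}]\label{above}
The function $\omega$ can be chosen so that, for all small $\e$, problem \eqref{Pe} has a supersolution $\bar u^\e$ with the following properties: $\bar u^\e\to u_0$ uniformly, and $\bar u^\e<\e$ on $\{u_0=0\}\cap B_{1/2}$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $\mu_j=1-2^{-j}$, and choose $\ell_j>1$ with $\mu_j\mathcal E(\ell_j)<\mathcal E(1)=\int\zeta$. Let $w_j$ be given by Proposition \ref{upper} with $\ell=\ell_j$, chosen so that $w_j\to u_0$ uniformly.

\emph{The profiles.} Pick $s_j\in(0,1)$ with $\int_{s_j}^1\zeta>\mu_j\mathcal E(\ell_j)$. Choose a continuous $\zeta_j$ with $0\le\zeta_j\le\zeta$, supported in $[s_j,1)$ and with integral $\mu_j\mathcal E(\ell_j)$. We also require
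$$
\zeta_j(s_j+r^3)=6\mu_j\ell_j^2\,rH(3\ell_jr^2)\qquad\text{for small }r\ge0.
$$
For negative and for small positive $r$, the function $\Psi_j(r)=s_j+(r^+)^3$ then solves $\mu_j\mathcal E(\ell_j\Psi_j')=\int_{s_j}^{\Psi_j}\zeta_j$. Continue it to $\R$ by this equation. The result is a convex $C^2$ function with $0\le\Psi_j'\le1$, with $\Psi_j'=1$ for large $r$, and with
\begin{equation}\label{ode}
\mu_j\ell_j^2H(\ell_j\Psi_j')\Psi_j''\le\zeta(\Psi_j).
\end{equation}
In particular, $|\e\Psi_j(w_j/\e)-w_j|\le C_j\e$.

\emph{Choice of $\omega$.} By Proposition \ref{upper}(2), there are $\e_j\downarrow0$ with $C_j\e_j\to0$ such that $\e\Psi_j(w_j/\e)\ge g$ on $\partial B_1$ for all $\e\le\e_j$. Define
$$
\bar u^\e=\e\Psi_j(w_j/\e)\qquad\text{for }\e_{j+1}<\e\le\e_j.
$$
Choose $r_j\uparrow\infty$ with $r_j\ge\ell_j^2\max\Psi_j''/\e_{j+1}$. Let $\omega$ vanish at $0$, with slope $\mu_1$ on $(-\infty,r_1)$ and slope $\mu_j$ on $(r_{j-1},r_j)$ for $j\ge2$. Then $\omega(r)\le\mu_jr$ on $[0,r_j]$.

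\emph{The supersolution property.} In $\{w_j>0\}$,
$$
D^2\bar u^\e=\Psi_j'D^2w_j+\e^{-1}\Psi_j''\,\nabla w_j\otimes\nabla w_j.
$$
Proposition \ref{upper}(1), \eqref{F0} and the sublinearity of $F_0$ give
$$
F_0(D^2\bar u^\e)\le\tfrac12\ell_j^2\Psi_j''/\e,\qquad\Delta\bar u^\e\le\ell_j^2\Psi_j''/\e\le r_j.
$$
Hence $F(D^2\bar u^\e)\le\mu_j\ell_j^2\Psi_j''/\e$. Since $|\nabla\bar u^\e|\le\ell_j\Psi_j'$, the required inequality follows from \eqref{ode}.

If $w_j(x_0)=0$, which includes the case $x_0\in K$, then $\bar u^\e=\e s_j+O(|x-x_0|^3)$. A test function from below at $x_0$ has non-positive Hessian, so the inequality holds there too. The last assertion of the lemma follows from Proposition \ref{upper}(3).
\end{proof}

Set $\Theta=\min\{\Theta_{\tau_+},\Theta_{\tau_-}\}$. This function equals $\Theta_\tau$ where $\tau$ is active. It tends to $+\infty$ at $K$.

\begin{lemma}[{\bf Bound from below}]\label{below}
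For each $\eta_0>0$ there are $C,\e_0>0$ such that, for $\e<\e_0$, every supersolution $v$ of \eqref{Pe} satisfies
$$
v\ge u-\eta_0\Theta-C\e\quad\text{in }\{u>0\}\cap\overline{B_1}.
$$
\end{lemma}

\begin{proof}
The set $\mathcal K=\{u\ge\eta_0\Theta\}\cap\overline{B_1}$ is a compact subset of $\{u>0\}$. By Proposition \ref{lower}(2), there are $\ell'>\ell>1$ such that $|\nabla u-u\nabla\log\Theta_\tau|\ge\ell'$ at the points of $\mathcal K$ where $\tau$ is active.

Since $\int\zeta<\mathcal E(\ell)$, there is a continuous, compactly supported $\tilde\zeta\ge0$ with $\tilde\zeta\ge\zeta^*+c$ on $[0,1]$, for some $c>0$, and with $\int\tilde\zeta<\mathcal E(\ell)$. Define $\Psi$ on $\R$ by
$$
\Psi(0)=0,\qquad\mathcal E(\ell\Psi')=\mathcal E(\ell)-\int_\Psi^\infty\tilde\zeta.
$$
Then $\Psi$ is convex and $C^2$, $0<\inf\Psi'\le\Psi'\le1$, $\Psi'=1$ for large arguments, and
$$
\ell^2H(\ell\Psi')\Psi''=\tilde\zeta(\Psi).
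$$
The function $\tilde v=\e\Psi^{-1}(v/\e)$ satisfies $v\le\tilde v\le v+C\e$. It therefore suffices to show that $\tilde v\ge u-\eta_0\Theta$.

Suppose not. Then $(u-\tilde v)/\Theta$ attains a maximum $\eta>\eta_0$ over $\{u>0\}\cap\overline{B_1}$, at some $x_0\in\mathcal K$. Since $v\ge g$ on $\partial B_1$, we have $x_0\in B_1$. Let $\tau$ be active at $x_0$. The function $\phi=u-\eta\Theta_\tau$ touches $\tilde v$ from below at $x_0$. Since $\eta\le\max_{\mathcal K}u/\Theta$, we have $|D^2\phi(x_0)|\le C$, independently of $\e$ and $v$.

Consequently $\varphi=\e\Psi(\phi/\e)$ touches $v$ from below at $x_0$, and there
$$
D^2\varphi=\Psi'D^2\phi+\e^{-1}\Psi''\,\nabla\phi\otimes\nabla\phi.
$$
By Proposition \ref{lower}(1), $F(D^2\varphi)\ge\Psi'F_0(D^2\phi)>0$. Lemma \ref{cut}, applied in $\{v>\e\}$, shows that $v(x_0)\le\e$. Thus $\tilde v(x_0)\le C\e$, and for small $\e$
$$
|\nabla\phi(x_0)|=\big|\nabla u-(u-\tilde v)\nabla\log\Theta_\tau\big|(x_0)\ge\ell'-C\e\ge\ell.
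$$
At $x_0$ we have $\Psi=v(x_0)/\e\in[0,1]$, so $\Psi''$ lies between two positive constants. Since $\omega(r)/r\to1$ as $r\to\infty$, we obtain
$$
\e H(|\nabla\varphi|)F(D^2\varphi)\ge H(\ell\Psi')\,\e\,\omega\big(\e^{-1}\ell^2\Psi''-C\big)=\tilde\zeta(\Psi)-o(1),
$$
uniformly as $\e\to0$. For small $\e$ this exceeds $\zeta^*(v(x_0)/\e)$, which contradicts Definition \ref{defleast}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Take $F$ as in \eqref{defF}, with $\omega$ from Lemma \ref{above}. The properties of $K$ follow from Proposition \ref{branch}. Assertion (2) follows from \eqref{defu}, \eqref{slope} and $F(D^2u)=0$.

As $\eta_0\downarrow0$, the continuous functions $(u-\eta_0\Theta)^+$, extended by zero, increase to $u_0$. The convergence is uniform by Dini's theorem. Lemmas \ref{above} and \ref{below} now give (1).

For (3), consider the annuli $T_{i_1}\cdots T_{i_j}(B_1\setminus\overline{B_{1/2}})$, which are pairwise disjoint. By compactness of $\widehat\Sigma_0$, each annulus of generation $j$ contains a piece of $\Gamma$ of measure at least $c\,\theta^{j(N-1)}$. For all large $j$, the ball $B$ contains at least $c_B\theta^{-j\mathfrak d}$ of them. Therefore
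$$
\Haus^{N-1}(\Gamma\cap B)\ge c\,c_B\sum_{j\ge j_0}\theta^{j(N-1-\mathfrak d)}=\infty.
$$
Near each point of $\Gamma$, the set $\{u_0>0\}$ lies on one side of $\Gamma$. So it has infinite perimeter in $B$.

By (1) and the last assertion of Lemma \ref{above}, the indicator function of $\{u^\e>C_1\e\}$ converges pointwise in $B_{1/2}$ to that of $\{u_0>0\}$. Lower semicontinuity of the perimeter completes the proof of (3).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
From \eqref{defF} we get $F^*(X)=\max\{F_0(X),\tr X,\frac12\tr X\}$. By \eqref{F0} and \eqref{lap}, this operator has the stated properties and $F^*(D^2u)=0$ in $\mathcal T$. By \eqref{slope}, $u_0$ is a classical solution away from $K$ and a supersolution in all of $B_1$.

Let $v$ be a supersolution with $v\ge g$ on $\partial B_1$, and suppose that $v<u_0$ somewhere. Then $(u-v)/\Theta$ has a positive maximum $\eta$ at some $x_0\in B_1\cap\{u>0\}$. For $\tau$ active at $x_0$, the function $\phi=u-\eta\Theta_\tau$ touches $v$ from below there. Proposition \ref{lower}(1) forces $v(x_0)=0$. Proposition \ref{lower}(2) then gives $|\nabla\phi(x_0)|>1$. Hence $x_0\in\mathfrak F(v)$, and the free boundary condition for $v$ is violated.
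\end{proof}

\subsection{Final comments}

Apart from the factor $\kappa$, the function $u_0$ and the operator $F^*$ do not depend on $H$ and $\zeta$. These data enter only through $\omega$, which gives the upper barriers the room needed to keep $g$ and $\zeta$ fixed as $\e\to0$.

The restriction $N\ge9$ is used in Lemma \ref{model} and Proposition \ref{gauss}. We do not claim that it is optimal, and our argument does not decide the validity of \eqref{haus} in lower dimensions. The ellipticity ratio of $F$ is large and is not computed explicitly.

\end{document}
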